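\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Piv}{\operatorname{Piv}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{The Phase Diagram of Line-of-Sight Percolation\\ on Poisson--Voronoi Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the line-of-sight model of Le Gall, B\l aszczyszyn, Cali and En-Najjary, users form a Cox process on the edges of the Poisson--Voronoi tessellation of $\R^d$, relays occupy its vertices with probability $p$, and two nodes communicate if they share an edge and are within a given range. In dimensions $2$ and $3$ we prove the conjectured phase diagram for all $p<1$, including its boundary curves. The critical density of users is infinite exactly when $p$ is at most the site percolation threshold of the tessellation. It vanishes exactly when $p$ is at least the threshold of the model without users. It is a continuous function of the parameters. In every dimension $d\ge2$ we prove that the phase transition is sharp. The proofs use a local surgery of the tessellation and need no FKG inequality.
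\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Le Gall, B\l aszczyszyn, Cali and En-Najjary \cite{LBCE} introduced a percolation model for device-to-device networks in a city. The streets are the edges of a Poisson--Voronoi tessellation (PVT). Signals travel only along streets, over a limited distance, and can turn a corner only at a crossroad that carries a relay. The parameters are the relay probability $p$, the mean number $U$ of users per street, and the ratio $H$ of the mean street length to the range.

The theorems of \cite{LBCE} treat extreme parameter values. There is no percolation if $H$ is large and $U$ is small. There is percolation if $p$ is close to $1$ and either $U$ is large or $H$ is small. For the remaining values, \cite{LBCE} conjectures a diagram for the critical number of users $U_c(p,H)$. It has three ranges, separated by the PVT site percolation threshold $p^*$ and by the threshold $p_c(H)$ of the model without users. Two further ranges could not be excluded there. In the first, no density of users suffices although $p>p^*$. In the second, every positive density suffices although the relays alone do not percolate. Continuity of the boundaries was also left open.

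We obtain the following results.
\begin{itemize}
\item \textbf{Sharpness in every dimension.} Connection probabilities decay exponentially for all $p$ below the critical value. This includes Bernoulli site percolation on the PVT. It follows that, for $p<1$, the second hypothetical range lies within the curve $p=p_c(H)$.
\item \textbf{Regularity of the critical surface for $d=2,3$.} The critical relay probability is continuous in $(U,H)$. Where it is below $1$, it is strictly decreasing in $U$.
\item \textbf{The phase diagram for $d=2,3$.} For $H>0$ and $p<1$, we have $U_c(p,H)=\infty$ if and only if $p\le p^*$, and $U_c(p,H)=0$ if and only if $p\ge p_c(H)$.
\end{itemize}
We do not settle the first hypothetical range for $d\ge4$, the side $p=1$ of the diagram, or the existence of an infinite component exactly at criticality.

Subsection~\ref{s:related} discusses earlier work. Section~\ref{s:model} defines the model and states the theorems, and Section~\ref{s:proofs} proves them. Section~\ref{s:end} returns to the open cases.

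\subsection{Related works}\label{s:related}

The closest result is due to Corlin Marchand, Coupier and Henry \cite{CCH}. They obtain the analogous diagram, up to points of the curve $p=p_c(H)$, for a different planar model. Their streets form a Poisson--Delaunay triangulation and their ranges are random and unbounded. The first change makes the theory of Voronoi cell percolation \cite{BR,DRTV} available, and the second allows a comparison of partial derivatives. They explain why their method does not apply to the model of \cite{LBCE}.

Hirsch, Jahnel and Muirhead \cite{HJM} prove sharpness for Cox percolation without the FKG inequality, by bounding the influence of the environment in terms of that of the nodes. Their environments have a finite range of dependence and a bounded local intensity. The PVT has neither property. Henry and M\"orters \cite{HM} treat related lattice models with short-range dependence.

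Our proof of sharpness follows the scheme of Duminil-Copin, Raoufi and Tassion \cite{DRT,DRTV}, which rests on the OSSS inequality \cite{OSSS}, and compares influences as in \cite{HJM}. The comparison of derivatives goes back to Aizenman and Grimmett \cite{AG}, and was combined with local changes of a Poisson process in \cite{FPR}. The idea of paying for a large modification with the rarity of the defect that requires it also appears in the work of Dembin and Severo \cite{DS} on Voronoi cell percolation. What is specific to the present paper is the surgery of the edge graph (Lemmas~\ref{l:wire}, \ref{l:surgery} and~\ref{l:suitable}) and the treatment of its unbounded complexity (Lemmas~\ref{l:inf} and~\ref{l:length}).

\section{Model and main results}\label{s:model}

\subsection{Connectivity graph}

Let $d\ge2$ and let $X$ be a Poisson process of intensity $1$ in $\R^d$. Its points are called \emph{nuclei}, and $V(x)$ is the Voronoi cell of the nucleus $x$. Almost surely, each vertex of the tessellation lies in exactly $d+1$ cells and each edge in exactly $d$ cells. We call the corresponding nuclei the nuclei of the vertex or edge.

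Given $X$, users form a Poisson process of linear intensity $\lambda$ on the edges, and each vertex independently carries a relay with probability $p$. The graph $\cG$ joins two users or relays if they lie on a common edge at distance at most $r$.

\subsection{Dimensionless parameters}

Let $\bar l$ be the mean length of the typical edge. Put $U=\lambda\bar l$ and $H=\bar l/r$, and let $P(p,U,H)$ be the probability that $\cG$ has an infinite component. The case $H=0$ is site percolation on the PVT, with threshold $p^*$. We let $U=\infty$ denote this model too. By \cite{LBCE}, $P\in\{0,1\}$ and $0<p^*<1$. Define
\begin{align*}
U_c(p,H)&=\inf\{U\in[0,\infty):P(p,U,H)=1\},\qquad \inf\emptyset=\infty,\\
p_c(U,H)&=\inf\big(\{p:P(p,U,H)=1\}\cup\{1\}\big),\qquad (U,H)\in[0,\infty]\times[0,\infty),
\end{align*}
and $p_c(H)=p_c(0,H)$. Thus $p_c(\infty,H)=p_c(U,0)=p^*$.

\subsection{Results}

\begin{theorem}[Sharpness]\label{t:sharp}
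Let $d\ge2$ and $p<p_c(U,H)$. There is $c>0$ such that, for all large $n$, the probability that a relay in the unit ball is connected in $\cG$ to a relay outside $B(0,n)$ is at most $e^{-cn}$. Moreover, $(U,H)\mapsto p_c(U,H)$ is lower semicontinuous. In particular, $U_c(p,H)>0$ whenever $p<p_c(H)$.
\end{theorem}

\begin{theorem}[The critical surface]\label{t:surface}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item[(i)] The function $p_c$ is continuous on $[0,\infty]\times[0,\infty)$. In particular, $p_c(U,H)\to p^*$ as $U\to\infty$ or $H\to0$.
\item[(ii)] Let $(U,H)\ne(U',H')$ satisfy $U\le U'$, $H\ge H'$, $U<\infty$, $H>0$ and $U'>0$. If $p_c(U',H')<1$, then $p_c(U',H')<p_c(U,H)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The phase diagram]\label{t:diagram}
Let $d\in\{2,3\}$ and $H>0$. Then $p_c(H)>p^*$, and for every $p\in[0,1)$,
\[
\begin{array}{rcl}
U_c(p,H)=\infty&\text{if}&p\le p^*,\\
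0<U_c(p,H)<\infty&\text{if}&p^*<p<p_c(H),\\
U_c(p,H)=0&\text{if}&p\ge p_c(H).
\end{array}
\]
The map $U_c:[0,1)\times(0,\infty)\to[0,\infty]$ is continuous.
\end{theorem}

\section{Proofs}\label{s:proofs}

\subsection{General approach}

Relays at the two ends of an edge of length $\ell$ are joined along that edge with probability $q_{\lambda,r}(\ell)$. This is the probability that a Poisson process of rate $\lambda$ cuts $[0,\ell]$ into pieces of length at most $r$. Given $X$, different edges behave independently. It therefore suffices to study the following site--bond model.

Fix $r_0\in(0,1]$ and $p_0\in(0,1/2)$. A function $q:(0,\infty)\to[0,1]$ is \emph{admissible} if it is non-increasing and equals $1$ on $(0,r_0]$. Throughout, $q$ is admissible and $p\in[p_0,1-p_0]$. Give each finite set of nuclei an independent uniform mark in $[0,1]$. A vertex is open if its set of nuclei has mark at most $p$. An edge $e$ is open if its set of nuclei has mark at most $q(|e|)$. Let $\cO\subset\R^d$ be the union of the open vertices and of the open edges with two open endpoints.

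Let $S=\bar B(0,n_0)$, with $n_0$ fixed below, and $T=\{x:|x|\ge n\}$. A set \emph{connects} if it contains a path from $S$ to $T$. For $n>n_0$ let $A_n=\{\cO\text{ connects}\}$ and $\theta_n=\theta_n(p,q)=\Pb(A_n)$. Put $\theta_n=1$ for $n\le n_0$. For $q=q_{\lambda,r}$, the graph $\cG$ percolates if and only if $\lim_n\theta_n>0$.

A vertex or edge is \emph{pivotal} if changing its state changes whether $A_n$ occurs. The number of edges meeting a bounded set has finite moments of all orders, so Russo's formula can be applied given $X$ and then integrated. For $q^t=(1-t)q+tq'$ it gives
\begin{equation}\label{e:russo}
\partial_p\theta_n=\Pi:=\E\,\#\{\text{pivotal vertices}\},\qquad
\partial_t\theta_n(p,q^t)=\E\sum_{e\text{ pivotal}}(q'-q)(|e|).
\end{equation}

Suppose that $(U_j,H_j)\to(U,H)$. The corresponding functions $q_j$ and $q$ are admissible for a common $r_0$, and $q_j(\ell)\to q(\ell)$ for all $\ell\ne r$. The length of an edge is a non-constant analytic function of $d+2$ nuclei. By the Mecke formula \cite{LP}, almost surely no edge has length $r$. Hence
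\begin{equation}\label{e:conv}
q_j(|e|)\to q(|e|)\quad\text{for every edge $e$, almost surely.}
\end{equation}

Our main task is to bound the effect of a local change of the environment by $\Pi$. We surround the change by well-behaved boxes, resample the $m$ boxes inside, and build a pivotal vertex. With boxes of side $s$, the construction costs much less than the factor $\exp(\eps^ds^dm/2)$ gained by removing the defects inside.

\subsection{Preparation}

Let $1/\eps$ be a large integer and $s$ a much larger one. They are fixed in Lemma~\ref{l:sum}, first $\eps$ and then $s$. Constants $C$ depend only on $d,r_0,p_0$, while constants $C_s$ may also depend on $\eps$ and $s$. Put
\[
u=\sqrt d\,\eps s,\qquad R=20ds,\qquad n_0=100R,\qquad J=10^4d,\qquad I=J/2+1 .
\]
We assume that $1\le u\le s/100$.

\paragraph{Good boxes.}
For $z\in\Z^d$ let $Q_z=sz+[0,s)^d$, with centre $x_z$. Fix an integer $a$ with $a^d\ge4\eps^{-d}$, put $h=2\sqrt d\,a$, and take $s$ to be a multiple of $a$. A nucleus in a box $Q$ is \emph{exposed} if it lies on the boundary of an open ball of radius $h$ that contains no point of $X\cap Q$. The box $Q$, or its index, is \emph{good} if
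\begin{enumerate}
\item[(G1)] each of its $\eps^{-d}$ subcubes of side $\eps s$ contains a nucleus;
\item[(G2)] it contains at most $2s^d$ nuclei;
\item[(G3)] it contains at most $C_0\eps^ds^d$ exposed nuclei.
\end{enumerate}
Otherwise it is \emph{bad}. Boxes are bad independently, with some probability $\delta$.

\begin{lemma}\label{l:good}
For a suitable $C_0=C_0(d)$ and all large $s$, we have $\delta\le\exp(-\eps^ds^d/2)$.
\end{lemma}

\begin{proof}
Put $v=\eps^ds^d$. Condition (G1) fails with probability at most $\eps^{-d}e^{-v}$, and (G2) with probability at most $e^{-s^d/3}$.

Divide $Q$ into tiles of side $a$. There are at most $2^{(s/a)^d}\le e^{v/4}$ unions of tiles. So the empty tiles have total volume above $v$ with probability at most $e^{-3v/4}$. An exposed nucleus lies within distance $2h$ of an empty tile or of $\partial Q$. If the empty tiles have volume at most $v$, the exposed nuclei therefore lie in a union of tiles of volume at most $C_1v$, where $C_1=C_1(d)\ge1$. By the Chernoff bound, the probability that some such union contains more than $10C_1v$ nuclei is at most $e^{v/4}e^{-v}$. Take $C_0=10C_1$.
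\end{proof}

\paragraph{Independent coordinates.}
Label the nuclei in $Q_z$ as $(z,1),(z,2),\dots$ in lexicographic order. Let $\xi_z$ consist of $X\cap Q_z$ and of independent uniform variables indexed by all finite sets of labels. The mark of a set of nuclei is read from $\xi_z$, where $Q_z$ is the lexicographically first box that the set meets. The $\xi_z$ are independent. Changing $\xi_z$ affects only the nuclei in $Q_z$ and the marks of sets that meet $Q_z$.

\paragraph{Locality.}
Let $\rho(x)=\dist(x,X)$. Then $\rho\le u$ on every box satisfying (G1). We use two facts.
\begin{enumerate}
\item[(L1)] If $\rho\le u$ on $B(x,3u)$, then every cell containing $x$ lies within distance $u$ of its nucleus.
\item[(L2)] Let $F$ be a union of boxes, and suppose that all other boxes touching $F$ satisfy (G1). Then the edges meeting $\{\dist_\infty(\cdot,F)\ge s/2\}$, their states and the states of their endpoints do not depend on the $\xi_z$ with $Q_z\subset F$.
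\end{enumerate}
Fact (L1) holds because $V(y)$ is convex and $\rho=|\cdot-y|$ on it. For (L2), the cell of a nucleus in $F$ cannot reach $\ell^\infty$-distance $s/4$ from $F$, since $\rho\le u$ at that distance. By (L1), no edge crosses from distance $s/4$ to distance $s/2$.

\paragraph{Linked sets.}
For finite $K\subset\Z^d$, let $K^j$ be its $\ell^\infty$-neighbourhood of radius $j$, and put $|x|_K=s^{-1}\dist_\infty(x,\bigcup_{z\in K}Q_z)$. The \emph{core} of $K$ is $K^I$ and its \emph{collar} is $K^J\setminus K^I$. We call $K$ \emph{linked} if it is connected by steps of $\ell^\infty$-length at most $J$. At most $C^m$ linked sets of size $m$ contain a given site.

Let $K(z)$ be the largest linked set that contains $z$ and whose other sites are bad. It is almost surely finite for large $s$, and it does not depend on $\xi_z$. For a linked set $K\ni z$, we have $K(z)=K$ exactly when $K\setminus\{z\}$ is bad and $K^J\setminus K$ is good.

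Let $\Piv(K)$ be the event that
\begin{itemize}
\item all boxes of the collar are good,
\item $\cO\cap\{|x|_K\ge I+1\}$ does not connect, and
\item $\cO\cup\{|x|_K\le I+10\}$ connects.
\end{itemize}
Let $\cL(K)$ be the total edge length in $\{I+4\le|x|_K\le I+5\}$. By (L2), the event $\Piv(K)$, and the value of $\cL(K)$ on it, do not depend on the core.

Finally, a vertex $v$ is \emph{sheltered} if $\rho\le u$ on $B(v,10R)$. Let $\Pi^*\le\Pi$ be the expected number of sheltered pivotal vertices. Let $\Pi^*(K)$ be the expected number of those that lie in $\{|x|_K\le J\}$.

\subsection{Local surgery}

Long edges may be closed with probability one, so opening vertices is not enough to join two paths. We first show how to join them by adding nuclei.

\begin{lemma}[Wiring a ball]\label{l:wire}
Let $L\in\{R,11R\}$. Suppose that $\rho\le u$ on $B(x_0,5L)$ and that this ball contains at most $N$ nuclei. There are $\mu>0$ and a finite subset of $[2L,3L]$, depending only on $d,N,L,r_0$, and a radius $t$ in this subset, chosen independently of the marks, with the following property.

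Add to $X$ a finite $\mu$-dense subset $Y$ of $D=B(x_0,t)$ in general position, and keep the marks of the subsets of $X$. Let $\cO^+$ and $\cO^-$ be the new open sets when all vertices in $B(x_0,4L)$ are declared open and closed, respectively. Then $\cO^-\subset\cO$. Moreover, if $F$ is disjoint from $B(x_0,5L)$ and $\cO\cup F\cup B(x_0,L)$ connects, then $\cO^+\cup F$ connects.
\end{lemma}

\begin{proof}
Take $x_0$ as the origin, and put $\eta=L/(10N+L)$. Choose $t\in[2L,3L)\cap(2L+\eta\Z)$ such that no nucleus has norm in $[t,t+\eta)$, and neither $\dist(x_0,S)$ nor $\dist(x_0,T)$ lies in $[t-3,t+u]$. Each of these two conditions excludes at most a tenth of the candidates. Let $\mu<\eta$.

Call the points of $X\cup Y$ in $D$ \emph{inner} and the others \emph{outer}. Let $W$ be the union of the new cells of the inner nuclei. Its interior contains $\bar D$, and $W\subset B(0,t+u)$ by (L1). Also
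\[
W=\bigcup_{y\text{ inner}}\{z:|z-y|\le|z-x|\text{ for all outer }x\}.
\]
This is a finite union of bounded convex sets, each containing $0$ in its interior. Hence $\partial W$ is a continuous radial graph, and is connected.

The boundary $\partial W$ is covered by the faces $V(x)\cap V(y)$ with $x$ outer and $y$ inner. On such a face $|z|>t$, and
\[
0\le|z-x|-(|z|-t)\le\mu .
\]
The surface $\{z:|z|-|z-x|=t\}$ is strictly convex because $0<t<|x|$, so it contains no segment. The faces are convex, $|z|\le4L$ on them, and $t+\eta\le|x|\le5L$. By compactness, they all have diameter at most $r_0$ once $\mu$ is small in terms of $d,N,L,r_0$. The $1$-skeleton of a polytope is connected, and two intersecting faces share a vertex. So the edges of these faces form a connected graph $\Gamma\subset\cO^+$.

An old edge with a point outside $W$ has only outer nuclei. It survives, possibly shortened, with the same mark. Since $q$ is non-increasing, it stays open if it was open. Thus $\cO\setminus W\subset\cO^+$, and a path in $\cO$ can enter $W$ only at a vertex of $\Gamma$.

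Suppose that $S$ meets $W$. Then $\dist(x_0,S)<t-3$. The concentric ball of radius $n_0-2$ meets $D$ and is not contained in $W$, so it meets $\partial W$. Hence $S$ contains a vertex of $\Gamma$. The same argument applies to $T$.

Given a path from $S$ to $T$ in $\cO\cup F\cup B(x_0,L)$, we can therefore replace its portion between the first and last visits to $W$ by a path in $\Gamma$. Finally, every new edge meeting $W$ has its endpoints in $B(x_0,4L)$, and the other edges are unchanged. This gives $\cO^-\subset\cO$.
\end{proof}

We always apply Lemma~\ref{l:wire} with $N=Cs^d$. We take $Y$ to have one uniform point in each of a fixed family of small disjoint cubes in $D$. Summing over the possible radii, the Mecke formula gives, for every function $\Phi\ge0$,
\begin{equation}\label{e:mecke}
\E\big[\Phi(X\cup Y);\ \text{the hypotheses of Lemma~\ref{l:wire} hold}\big]\le C_s\,\E[\Phi(X)].
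\end{equation}
The same bound holds if two disjoint balls are wired.

We also use the following observation, in which the nuclei are fixed.
\begin{enumerate}
\item[(P)] Let $\cV$ be a set of vertices. Suppose that, with probability $\beta$, the event $A_n$ fails when all of $\cV$ is declared closed and occurs when all of $\cV$ is declared open. Then the expected number of pivotal vertices in $\cV$ is at least $\beta p_0^{|\cV|}$.
\end{enumerate}
Indeed, opening the vertices of $\cV$ one at a time exhibits a pattern of states on $\cV$ with a pivotal vertex. Each pattern has probability at least $p_0^{|\cV|}$.

Call $y\in\Z^d$ a \emph{contact} if all boxes of $\{y\}^{200d}$ are good, $A_n$ fails, and $\cO\cup\{|x|_{\{y\}}\le1\}$ connects. Wire $B(x_y,R)$, apply (P) to the at most $C_s$ vertices in $B(x_y,4R)$, and use \eqref{e:mecke}. Summing over $y$ gives
\begin{equation}\label{e:contact}
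\sum_y\Pb(y\text{ is a contact})\le C_s\Pi .
\end{equation}

\begin{lemma}\label{l:surgery}
Let $K$ be linked, and suppose that $\{|x|_K\le J\}$ misses $S$ or misses $T$. For large $s$ and every $\Lambda>0$,
\[
\Pb\big(\Piv(K),\ \cL(K)\le\Lambda s|K|\big)\le C_s\,e^{C(\Lambda+s)|K|}\,\Pi^*(K).
\]
\end{lemma}

\begin{proof}
On $\Piv(K)$, choose a path from $S$ to $T$ in $\cO\cup\{|x|_K\le I+10\}$. Let $Q_y$ and $Q_{y'}$ contain its first and last points in $\{|x|_K\le I+10\}$. There are at most $C|K|^2$ choices for $(y,y')$, and we fix one. The corresponding part of $\Piv(K)$ does not depend on the core.

\emph{A tube in the core.} The set $K^{I-1}$ is connected in $\Z^d$. So there is a simple polygonal path $\gamma$ through centres of adjacent boxes of $K^{I-1}$ whose ends are within $\ell^\infty$-distance $12s$ of $x_y$ and $x_{y'}$. Its length is at most $Cs|K|$. Tile space by cubes of side $1/\lceil10d/r_0\rceil$. Let $E$ be the event that
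\begin{itemize}
\item every tile within distance $r_0$ of $\gamma$ contains exactly one nucleus, and
\item every box of the core satisfies (G1) and contains at most $3s^d$ nuclei.
\end{itemize}
Given the first condition, each box satisfies the second independently, with probability at least $1/2$. Thus $\Pb(E)\ge e^{-Cs|K|}$, and $E$ depends only on the core.

On $E$, the cells meeting $\gamma$ have diameter at most $r_0$. Their edges form a connected graph with vertex set $\cV_1$, where $|\cV_1|\le Cs|K|$. If $\cV_1$ is declared open, then $\cO\cup B(x_y,R)\cup B(x_{y'},R)$ connects.

\emph{A cut in the collar.} The function $|\cdot|_K$ is $1/s$-Lipschitz. Averaging over $\tau\in[I+4,I+5]$, we find a level $\{|x|_K=\tau\}$ that meets at most $\Lambda|K|$ edges. Let $\cV_2$ be the set of their endpoints. If $\cV_2$ is declared closed, then $\cO$ misses this level. One of $S$ and $T$ lies in $\{|x|_K>\tau\}$, so a path between them would stay in that set. This is impossible on $\Piv(K)$.

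\emph{Wiring the ends.} If $|x_y-x_{y'}|\le10R$, wire $B(x_y,11R)$. Otherwise wire $B(x_y,R)$ and then $B(x_{y'},R)$. The hypotheses of Lemma~\ref{l:wire} hold on $E$ when the collar is good. Let $\cV$ consist of the vertices of the new tessellation that belong to $\cV_1\cup\cV_2$ or lie in one of the balls $B(x_0,4L)$ used. This set does not depend on the marks, its vertices are sheltered, and
\[
|\cV|\le2\Lambda|K|+Cs|K|+C_s .
\]
By Lemma~\ref{l:wire}, $A_n$ fails when $\cV$ is closed and occurs when $\cV$ is open.

Now apply (P) given $X$ and the added nuclei, and integrate over $E$. Then use \eqref{e:mecke}, with $\Phi$ the conditional expected number of sheltered pivotal vertices in $\{|x|_K\le J\}$. Summing over $(y,y')$ completes the proof.
\end{proof}

From now on
\[
\Lambda=C_2(\eps^{d+1}s^d+s^{d-1}),
\]
where $C_2=C_2(d)$ is large enough for Lemmas~\ref{l:inf} and~\ref{l:length}.

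\begin{lemma}\label{l:sum}
If $\eps$ is small enough and $s$ is then large enough, there is $\kappa>0$ such that
\[
\sum_{K\text{ linked}}4^{|K|}\delta^{(|K|-1)/2}\;\Pb\big(\Piv(K),\ \cL(K)\le\Lambda s|K|\big)\le C_s(\Pi^*+e^{-\kappa n}).
\]
\end{lemma}

\begin{proof}
We have $\sum_{|K|=m}\Pi^*(K)\le C^m\Pi^*$. By Lemmas~\ref{l:good} and~\ref{l:surgery}, the sets to which Lemma~\ref{l:surgery} applies contribute at most
\[
C_s\Pi^*\sum_{m\ge1}\exp\Big(m\big(C(\Lambda+s)-\eps^ds^d/4\big)\Big).
\]
Since $d\ge2$, the series converges for small $\eps$ and then large $s$. Every other linked set has size at least $(n-n_0)/(Cs)$, and at most $C_sC^m$ of them have size $m$. Bounding their probabilities by $1$ gives the exponentially small term.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}

Let $\Inf_z$ be the probability that resampling $\xi_z$ changes whether $A_n$ occurs.

\begin{lemma}\label{l:inf}
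In every dimension, $\sum_z\Inf_z\le C_s(\Pi+e^{-\kappa n})$.
\end{lemma}

\begin{proof}
Let $G_K$ be the event that $A_n$ fails but $\cO\cup\{|x|_K\le I+10\}$ connects. By (L2) and symmetry,
\[
\Inf_z\le2\sum_{K\ni z}\Pb(K(z)=K,\ G_K).
\]
On $\{K(z)=K\}$, the event $G_K$ implies $\Piv(K)$. However, $\cL(K)$ may be too large for Lemma~\ref{l:sum}. We reduce it by resampling the collar wherever this cannot create a connection.

Condition on $K(z)=K$. The variables $\xi_y$ with $y\in\mathcal R:=K^{I+7}\setminus K^{I+2}$ are then independent, each conditioned to be good. Take independent copies $\xi'_y$ with the same law, and visit the sites $y\in\mathcal R$ in a fixed order. If $\cO\cup\{|x|_{\{y\}}\le1\}$ connects in the current configuration, \emph{skip} $y$. Otherwise replace $\xi_y$ by $\xi'_y$.

By (L2), the decision does not depend on $\xi_y$. So every step preserves the conditional law of the configuration. Every step also preserves $G_K$. On $G_K$, a skipped site is a contact when it is visited. Let $k$ be the number of skipped sites. Then
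\[
\E[k;\ K(z)=K,\ G_K]\le\sum_{y\in\mathcal R}\Pb(K(z)=K,\ y\text{ is a contact}).
\]

The layer that defines $\cL(K)$ is covered by the boxes of $K^{I+6}\setminus K^{I+3}$. The edge length in such a box is determined by the $3^d$ boxes around it, and is at most $C_s$. If none of those boxes is skipped, it equals the length computed from the copies $\xi'$. The latter has mean at most $Cs^d$, since we have conditioned on an event of probability at least $2^{-3^d}$. By Markov's inequality, there is an event of probability at least $1/2$, depending only on the copies, on which the final configuration satisfies
\[
\cL(K)\le Cs^d|K|+C_sk .
\]
On this event, either $k\ge|K|/C_s$ or $\cL(K)\le\Lambda s|K|$. As $\Piv(K)$ does not depend on the core, we obtain
\begin{align*}
\tfrac12\,\Pb(K(z)=K,\ G_K)\le{}&\frac{C_s}{|K|}\sum_{y\in\mathcal R}\Pb(K(z)=K,\ y\text{ is a contact})\\
&+\delta^{|K|-1}\,\Pb\big(\Piv(K),\ \cL(K)\le\Lambda s|K|\big).
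\end{align*}

Sum over $z$ and $K$. Lemma~\ref{l:sum} bounds the second terms. The first terms are bounded by \eqref{e:contact}, provided that
\[
\sum_{z:\,y\in K(z)^J}|K(z)|^{-1}\le C\qquad\text{for every }y .
\]
To see this, suppose that $y\in K(z)^J$ and $|y-z|_\infty>J$. Then $y$ and $z$ are both within distance $J$ of a maximal linked set of bad sites $\mathcal A\subset K(z)$. For given $y$ there are at most $C$ such sets $\mathcal A$, and each accounts for at most $C|\mathcal A|$ sites $z$.
\end{proof}

We use two known results.
\begin{itemize}
\item \emph{The OSSS inequality} (\cite{OSSS}; see \cite{DRTV,HJM} for this setting). Suppose that an algorithm determines $A_n$ by revealing the independent variables $\xi_y$ one at a time, and reveals $\xi_y$ with probability $\pi_y$. Then $\theta_n(1-\theta_n)\le\sum_y\pi_y\Inf_y$.
\item \cite[Lemma 3.1]{DRT}. Let $(f_n)_{n\ge0}$ be a convergent sequence of uniformly bounded, non-negative, increasing, differentiable functions on a compact interval. Suppose that $f_n'\ge cnf_n/\sum_{j<n}f_j$ for some $c>0$ and all $n\ge1$. Then the interval contains a point $p_1$ such that $f_n(p)$ decays exponentially for $p<p_1$, and $\lim_nf_n(p)>0$ for $p>p_1$.
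\end{itemize}

\paragraph{Exponential decay.}
To \emph{inspect} $z$, explore the bad sites from $z$ and reveal the variables in $K(z)^J$. By (L2), this determines $\cO\cap\bar Q_z$. Fix an integer $k\in(n_0,n]$. Inspect the boxes that meet the sphere $\partial B(0,k)$. Then keep inspecting the boxes that meet $\bar B(0,n)$ and whose closures are known to be joined to this sphere by $\cO$. This algorithm determines $A_n$.

The variable $\xi_y$ is revealed only if $y\in K(z)^J$ for some $z$ such that $\bar Q_z$ meets the sphere or is joined to it. If $K(z)=K$, then the collar is good and $\{|x|_K\le I+1\}$ meets the sphere or is joined to it. This event does not depend on the core. By stationarity,
\[
\pi_y\le\sum_{K:\,y\in K^J}|K|\,\delta^{|K|-1}\sum_{w\in K^{I+1}}\theta_{\lfloor||x_w|-k|\rfloor}.
\]
The sum of the right-hand side over $k$ is at most $C\Sigma_n$, where $\Sigma_n=\sum_{j<n}\theta_j$.

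Closing the endpoints of all edges that meet $S$ shows that $1-\theta_n\ge1/C_s$ for $n>n_0$. The OSSS inequality, Lemma~\ref{l:inf} and \eqref{e:russo} now give, for $n\ge2n_0$,
\[
\partial_p\theta_n+e^{-\kappa n}\ge\frac{n\,\theta_n}{C_s\Sigma_n}.
\]
Put $f_n=\theta_n+e^{-\kappa n(2-p)/2}$ for $n\ge n_1$, and $f_n=e^p$ for $n<n_1$. If $n_1$ is large, these functions satisfy the hypothesis of \cite[Lemma 3.1]{DRT} on $[p_0,1-p_0]$. Since $p_0$ is arbitrary, $\theta_n$ decays exponentially for all $p<p_c(U,H)$.

\paragraph{Lower semicontinuity.}
Let $(U_j,H_j)\to(U,H)$ and $p<p_c(U,H)$. Divide $[-4n,4n]^d$ into cubes of side $n/(100d)$. Let $E_n$ be the event that one of these cubes contains no nucleus, or that $\cO$ joins $[-n,n]^d$ to the boundary of $[-2n,2n]^d$. By the argument for (L2), $E_n$ depends only on the nuclei in $[-4n,4n]^d$ and their marks. Its translates by $n\Z^d$ thus form a field whose range of dependence does not depend on $n$.

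An unbounded component of $\cO$ yields an infinite path of sites at which the translated event occurs. By path counting, there is $c_d>0$ such that this is impossible if $\Pb(E_n)<c_d$. Exponential decay provides an $n$ with $\Pb(E_n)<c_d$ at $(p,U,H)$. By \eqref{e:conv}, the same inequality holds at $(p,U_j,H_j)$ for large $j$. Hence $\liminf_jp_c(U_j,H_j)\ge p$.

In particular, if $p<p_c(H)$, then $p<p_c(U,H)$ for all small $U$, so $U_c(p,H)>0$. \qed

\subsection{Proof of Theorem~\ref{t:surface}}

In this subsection $d\in\{2,3\}$. The restriction is used only in the next lemma.

\begin{lemma}\label{l:length}
If $s$ is large and the collar of $K$ is good, then $\cL(K)\le\Lambda s|K|$.
\end{lemma}

\begin{proof}
Let $Q$ be a box of $K^{I+6}\setminus K^{I+3}$. The edge length in $Q$ is at most
\[
\sum_{i=1}^d\int\#\{\text{edges crossing }Q\cap\{x_i=t\}\}\,dt .
\]
A hyperplane section of the tessellation is a power diagram of dimension $d-1\le2$. The crossing points are vertices of the power diagram generated by the cells that meet $Q\cap\{x_i=t\}$. On a line or in a plane, a power diagram with $N$ cells has at most $2N$ vertices. So the edge length in $Q$ is at most $2d$ times the sum of the diameters of the cells meeting $Q$.

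These cells have their nuclei in the $3^d$ good boxes around $Q$, and have diameter at most $2u$ by (L1). A cell of diameter greater than $2h$ has an exposed nucleus. By (G2) and (G3), the sum of the diameters is at most $C(hs^d+u\eps^ds^d)$. For large $s$ this is at most $C\eps^{d+1}s^{d+1}$.
\end{proof}

\begin{lemma}\label{l:weight}
Let $w_z\ge0$ be functions of $X$ with $\sup_z\E w_z^2\le b^2$. Suppose that, on $\{K(z)=K\}$, each $w_z$ depends only on the nuclei in the core of $K$. Then
\[
\sum_z\E\big[w_z;\ \text{a pivotal vertex or edge meets }Q_z\big]\le C_s\,b\,(\Pi^*+e^{-\kappa n}).
\]
\end{lemma}

\begin{proof}
By (L1), an edge meeting $Q_z$ lies in $\{|x|_{K(z)}\le1\}$. So the event in the statement implies $\Piv(K(z))$.

Write $\{K(z)=K\}=D_K\cap\{\text{the collar is good}\}$, where $D_K$ depends only on the core. Then $\Pb(D_K)\le\delta^{|K|-1}$. The collar is good with probability at least $4^{-|K|}$, since $\delta$ is small. By independence and the Cauchy--Schwarz inequality,
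\begin{align*}
\E[w_z;\ K(z)=K,\ \Piv(K)]&=\E[w_z\mid K(z)=K]\;\Pb(D_K)\,\Pb(\Piv(K))\\
&\le b\,2^{|K|}\delta^{(|K|-1)/2}\,\Pb(\Piv(K)).
\end{align*}
Sum over $z\in K$ and over $K$, and apply Lemmas~\ref{l:sum} and~\ref{l:length}.
\end{proof}

By (L2), the hypothesis on $w_z$ holds for any function of the edges meeting $Q_z$ and of the nuclei in $B(x_z,10R)$.

\paragraph{Proof of (i).}
By Theorem~\ref{t:sharp}, only upper semicontinuity remains. Let $(U_j,H_j)\to(U,H)$ and $p_c(U,H)<p<p'<1$. Take $p_0$ with $[p,p']\subset[p_0,1-p_0]$. Put
\[
w_z=\sum_{e\,:\,e\cap Q_z\ne\emptyset}|q_j-q|(|e|),\qquad b_j^2=\E w_0^2 .
\]
By \eqref{e:conv} and dominated convergence, $b_j\to0$. Move linearly from $(p,q)$ to $(p',q_j)$; all the intermediate functions are admissible. By \eqref{e:russo} and Lemma~\ref{l:weight},
\[
\frac{d\theta_n}{dt}\ge(p'-p-C_sb_j)\Pi-C_sb_je^{-\kappa n}.
\]
For large $j$, integration gives $\lim_n\theta_n(p',q_j)\ge\lim_n\theta_n(p,q)>0$. Thus $\limsup_jp_c(U_j,H_j)\le p'$, which proves (i).

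\bigskip
For (ii) we must turn a pivotal vertex into a pivotal long edge. Suppose that $\rho\le u$ on $B(x_z,9R)$. Put $D=B(x_z,R)$ and $X^{\rm out}=X\setminus D$. For a finite set $Y\subset D$, consider the tessellation of $X^{\rm out}\cup Y$, and let $W$ be the union of the cells of $Y$. Vertices in $W$ are called \emph{new}. A \emph{port} is a new vertex adjacent to a vertex that is not new. An edge is \emph{long} if its length lies in $[R/3,2R]$. We call $Y$ \emph{suitable} if
\begin{enumerate}
\item[(a)] $D\subset W\subset B(x_z,2R)$, and outside $W$ the tessellation coincides with that of $X$;
\item[(b)] any two ports are joined by a path of new vertices that contains no other port, and some long edge of this path separates the two ports in the graph induced by the path.
\end{enumerate}

\begin{lemma}\label{l:suitable}
For almost every $X$ with $\rho\le u$ on $B(x_z,9R)$, an independent Poisson process of intensity $1$ in $D$ is suitable with positive probability.
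\end{lemma}

\begin{proof}
Almost surely, no nucleus lies on $\partial D$, and no sphere through $d+1$ nuclei is tangent to $\partial D$. Then
\[
\Sigma=\{x:\dist(x,D)=\dist(x,X^{\rm out})\}
\]
is compact and meets each ray from $x_z$ exactly once. It contains no vertex of the tessellation of $X^{\rm out}$.

Let $Y_0$ be a generic finite $\mu$-dense subset of $\partial D$, put $Y=Y_0\cup\{x_z\}$, and let $\mu\to0$. As in Lemma~\ref{l:wire}, $W$ is star-shaped, and $D\subset W\subset B(x_z,R+2u)$. Once $\mu<\dist(X,\partial D)$, the deleted nuclei are not nearest to any point outside $W$. This gives (a).

The boundary $\partial W$ converges to $\Sigma$. Each cell $V(y)$ with $y\in Y_0$ lies in a cone with apex $x_z$ whose aperture tends to $0$. Hence the diameters of the sets $V(y)\cap\partial W$ tend to $0$ uniformly.

A new vertex with $d$ nuclei in $X^{\rm out}$ lies on $\partial W$ and on an edge of the tessellation of $X^{\rm out}$. A port is such a vertex, and it is the only one on its edge. Distinct edges do not meet on $\Sigma$. So the distance from a port to any other vertex of this kind stays bounded away from $0$.

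The central cell $V(x_z)$ lies in $B(x_z,0.6R)$ and touches every $V(y)$ with $y\in Y_0$. No vertex has all its nuclei in $Y_0$, because $x_z\in D$. Every new vertex is therefore either \emph{central}, meaning a vertex of $V(x_z)$, or lies on $\partial W$. An edge between these two kinds is long and has all its nuclei in $Y_0$. In particular, a vertex on $\partial W$ has at most one central neighbour.

From a port, walk along the edges of its cell $V(y)$, $y\in Y_0$, up to the first vertex with a central neighbour. This walk stays in $V(y)\cap\partial W$. For small $\mu$, it meets no other vertex with $d$ nuclei in $X^{\rm out}$. Any other edge that joins it to a vertex of $\partial W$ has a nucleus in $Y_0$, and so has length tending to $0$. Thus the walks from two distinct ports are disjoint and non-adjacent. Joining them through the edges of $V(x_z)$ gives (b).

For generic $Y_0$ each vertex has exactly $d+1$ nuclei. So (a) and (b) persist when the points of $Y$ are moved slightly inside $D$.
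\end{proof}

\paragraph{Proof of (ii).}
If $U=0$, replace it by a value in $(0,U')$; by monotonicity this suffices. Let $q\le q'$ correspond to $(U,H)$ and $(U',H')$. Then $q>0$. Taking $s$ large, $q'-q$ is continuous and positive on $[R/3,2R]$. Let $\Pi^{\rm long}$ be the expected number of pivotal long edges. We claim that, for large $n$,
\begin{equation}\label{e:long}
\Pi\le C'\big(\Pi^{\rm long}+\theta_{n-2n_0}+e^{-\kappa n}\big),
\end{equation}
uniformly over $p\in[p_0,1-p_0]$ and the functions $q^t$. Here $C'$ denotes constants that may depend on $s$, on $q$, and on the number $M$ chosen below.

Call $z$ \emph{regular} if $\rho\le u$ on $B(x_z,9R)$, the ball $B(x_z,10R)$ contains at most $M$ nuclei, and a Poisson process in $D$ is suitable and has at most $M$ points with probability at least $1/M$. Let $N_z$ be the number of vertices in $Q_z$, and let $\Pi^{\rm reg}$ be the expected number of pivotal vertices in regular boxes.

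Lemma~\ref{l:weight} with $w_z=N_z$ gives $\Pi\le C_s(\Pi^*+e^{-\kappa n})$. Next take
\[
w_z=N_z\,\mathbf 1\{\rho\le u\text{ on }B(x_z,9R),\ z\text{ is not regular}\}.
\]
By Lemma~\ref{l:suitable}, $\E w_0^2\to0$ as $M\to\infty$. For large $M$, Lemma~\ref{l:weight} therefore gives $\Pi^*\le\Pi^{\rm reg}+\frac12(\Pi^*+e^{-\kappa n})$. So it suffices to bound $\Pi^{\rm reg}$. A regular box contains at most $C'$ vertices. Let $z$ be regular and let $v\in Q_z$ be pivotal. There are three cases.

\emph{The ball $B(x_z,5R)$ misses $S\cup T$.} Replace the nuclei in $D$ by a suitable set $Y$ of at most $M$ points, keeping the marks of the subsets of $X^{\rm out}$. By (a), $A_n$ fails if all new vertices are closed. With $v$ open, the old configuration had a path from $S$ to $T$ through $v$. Its first and last points in $W$ are ports, reached by shortened open edges. These ports are distinct, since otherwise $S$ would be joined to $T$ outside $W$. Open the vertices and edges of the path given by (b), and close all other new vertices. The long edge in (b) is then pivotal.

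These states have conditional probability at least $1/C'$. Integrate over $Y$, and note that $X^{\rm out}$ together with a Poisson process in $D$ has the law of $X$. The boxes in this case thus contribute at most $C'\Pi^{\rm long}$.

\emph{The ball $B(x_z,5R)$ meets $S$.} There are at most $C'$ such boxes, and $\cO$ joins $B(0,2n_0)$ to $T$. Cover $B(0,2n_0)$ by balls of radius $n_0$ centred in it. By stationarity, the contribution is at most $C'\theta_{n-2n_0}$.

\emph{The ball $B(x_z,5R)$ meets $T$.} Close $v$, and let $\mathcal C$ be the union of the components of $\cO$ that meet $S$. It misses $T$ and contains a neighbour of $v$. Close all vertices of $B(x_z,7R)$ outside $\mathcal C$. Then open the vertices and edges of a path from $\mathcal C$ to $T$ inside $B(x_z,6R)$. Such a path exists among the edges of the cells that meet a segment, by (L1).

Now $A_n$ occurs, and the components of $S$ meet $T$ only inside $B(x_z,7R)$. We have changed only states in a set of at most $C'$ vertices and edges that is determined by the nuclei. Each new state has probability at least $1/C'$. The resulting configuration determines $z$ up to $C$ choices. So the contribution is at most $C'\theta_n$, and \eqref{e:long} is proved.

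Suppose now that $p_c(U,H)=p_c(U',H')=p_1<1$. Choose $p_0$ with $p_1\in(p_0,1-p_0)$, and follow the path $(p_1+\alpha(1-2t),q^t)$ for $t\in[0,1]$. If $\alpha>0$ is small, \eqref{e:russo} and \eqref{e:long} give
\[
\frac{d\theta_n}{dt}\ge-2\alpha\Pi+\Big(\min_{[R/3,2R]}(q'-q)\Big)\Pi^{\rm long}\ge-C'(\theta_{n-2n_0}+e^{-\kappa n}).
\]
Let $\varphi(t)=\lim_n\theta_n$ along this path. Integration yields $\varphi(t)\le\varphi(1)+C'\int_t^1\varphi$. Since $p_1-\alpha<p_c(U',H')$, we have $\varphi(1)=0$, and Gronwall's inequality gives $\varphi(0)=0$. This contradicts $p_1+\alpha>p_c(U,H)$. \qed

\subsection{Proof of Theorem~\ref{t:diagram}}

Fix $H>0$ and $p<1$. By Theorem~\ref{t:surface}, the function $U\mapsto p_c(U,H)$ is continuous on $[0,\infty]$. It goes from $p_c(H)$ to $p^*<1$, and is strictly decreasing wherever it is below $1$. In particular, $p_c(U,H)>p^*$ for all finite $U$.

If $p\le p^*$, then $p<p_c(U,H)$ for all finite $U$, so $U_c(p,H)=\infty$. If $p\ge p_c(H)$, then $p>p_c(U,H)$ for all $U>0$, so $U_c(p,H)=0$. Otherwise the equation $p_c(U,H)=p$ has exactly one solution in $(0,\infty)$, and this solution is $U_c(p,H)$.

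In all three cases, for $0<U<\infty$,
\[
U_c(p,H)>U\iff p_c(U,H)>p,\qquad U_c(p,H)<U\iff p_c(U,H)<p .
\]
The conditions on the right are open in $(p,H)$, so $U_c$ is continuous. \qed

\section{Concluding remarks}\label{s:end}

In the plane and in space, neither hypothetical range of \cite{LBCE} has an interior point, and $U_c$ is classified at every point with $p<1$. Three questions remain.

First, we expect Theorems~\ref{t:surface} and~\ref{t:diagram} to hold for $d\ge4$. The only step that does not extend is Lemma~\ref{l:length}: a hyperplane section with $N$ cells can then have of order $N^2$ vertices or more. The resampling in Lemma~\ref{l:inf} avoids this difficulty for influences, but it does not provide the small factor $b$ of Lemma~\ref{l:weight}.

Second, our surgery closes vertices, so it requires $p<1$. We do not decide whether $U_c(1,H)>0$ for every $H$ above the threshold $H_c$ of the model with $p=1$ and $U=0$. This is the question $H_0=H_c$ of \cite{LBCE}.

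Third, we do not decide whether $\cG$ percolates when $p=p_c(U,H)$. For lattices, absence of critical percolation has recently been derived from the inequality conjectured by Kozma and Nitzan \cite{KN}; see \cite{Gou} for an account. Their renormalization uses the symmetries of the lattice, which are lost once the tessellation is fixed.

\end{document}
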